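\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}

\def \C{{\mathbb C}}
\def \Z{{\mathbb Z}}
\def \Q{{\mathbb Q}}
\def \N{{\mathbb N}}
\def \F{{\mathbb F}}
\def \A{{\mathbb A}}
\def \OO{{\cal O}}
\def \X{{\cal X}}
\def \V{{\cal V}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Fr}{Fr}

\begin{document}

\title{The dynamical Mordell--Lang theorem for \'etale maps twisted by an
arbitrary field automorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}



\maketitle

Let $X$ be a scheme of finite type over a field $K$ of characteristic zero,
let $V\subset X$ be closed, and let $x$ be a point of $X$. To a morphism
$f:X\to X$ one attaches the {\it return set} $\{n\in \N : f^n(x)\in V\}$.
When $f$ is a $K$-morphism, the dynamical Mordell--Lang conjecture predicts
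that this set is {\it eventually periodic}, that is, the union of a finite set
and of finitely many arithmetic progressions. For linear maps this is the
theorem of Skolem, Mahler and Lech \cite{L}. It was proved by Bell \cite{B}
for automorphisms of affine varieties, and by Bell, Ghioca and Tucker
\cite{BGT} for \'etale endomorphisms of quasiprojective varieties.

Suppose now that $f$ does not fix the constants, but acts on $K$ by an
automorphism $\sigma$. Such {\it twisted morphisms} are basic objects of
difference algebra, and Abboud and Xie \cite{AX} have recently proposed them
as the framework for relative algebraic dynamics. Does the theorem of
\cite{BGT} hold for them? Already for the map which applies $\sigma$ to each
coordinate, this is a question about the set of $n$ with $\sigma^n(a)\in V$,
where, say, $a\in \C^m$ and $\sigma$ is any automorphism of $\C$. In the
linear case it asks for Lech's theorem for the recurrences
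\begin{equation}\label{rec}
u_{n+d}=\sigma^n(c_{d-1})u_{n+d-1}+\dots+\sigma^n(c_0)u_n,
\qquad c_i\in K,
\end{equation}
which govern the coefficients of rational series in the skew ring
$K[[t;\sigma]]$.

For a general $\sigma$, the best statement known to us, even in these two
cases, is the one valid for all continuous self-maps of Noetherian spaces:
the return set consists of finitely many progressions and a set of Banach
density zero (\cite{BGT2}, Theorem 1.4). Existing methods give more when
$\sigma$ is of a special kind. If the coefficients of the data have finite
$\sigma$-orbits, one passes to an iterate of $f$; finite orbits are also used
in Theorem 2 of the recent preprint \cite{N} on noncommutative recurrences.
If the coefficients lie in a finitely generated field stable by $\sigma$, then
$\sigma$ comes from a rational self-map of a variety. Amerik \cite{A} has
shown that an iterate of such a map preserves a $p$-adic polydisc, and the
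argument of \cite{BGT} can be run over this polydisc. In general, however, the
transforms $\sigma^n(a)$ of a single number generate a field which is not
finitely generated. This happens when they are algebraically independent, or
when $a$ is transcendental and $\sigma(a)^2=a^3+1$. The embedding theorem of
Lech and Cassels \cite{L,Ca}, which is the first step of the $p$-adic method,
is then not available.

We answer the question affirmatively, with no condition on $K$ or $\sigma$
besides the characteristic: {\it all return sets of an \'etale twisted
morphism are eventually periodic} (corollary \ref{main}). In particular Lech's
theorem holds for (\ref{rec}), and the theorem of Bell and Lagarias \cite{BL}
on ideals extends to semilinear automorphisms. We say nothing about ramified
maps, for which the conjecture is open already when $\sigma$ is the identity.

The main step is an embedding theorem for difference fields (corollary
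\ref{embed}): the transforms of finitely many elements can be placed, all at
once, in a finite extension of $\Q_p$, in such a way that $\sigma^n$ depends
analytically on $n$ along arithmetic progressions. To prove it, we describe
these transforms as the generic infinite path of a smooth correspondence. A
theorem of Hrushovski provides a periodic path modulo $p$; the idea of lifting
such a configuration $p$-adically is due, in the case of maps, to Borisov and
Sapir \cite{BS} and to Amerik \cite{A}. Our correspondence may have fibers of
positive dimension, so that a lift involves new free parameters at every step.
We take these parameters to be the values of sufficiently general analytic
functions of the time, and then treat the time as one more dynamical variable.

\

We use Hrushovski's theorem in the following form. Here $\Fr_Q$ is the map
raising coordinates to the power $Q$.

\begin{theo}\label{hru} (\cite{H}, Corollary 1.2; \cite{V}, Theorem 0.1)
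Let $Y$ and $C$ be irreducible affine varieties over $\bar\F_q$, with $Y$
defined over $\F_q$, and let $c_1,c_2:C\to Y$ be dominant morphisms. For every
sufficiently large power $Q$ of $q$ there is a point $w\in C(\bar\F_q)$ with
$c_2(w)=\Fr_Q(c_1(w))$.
\end{theo}

Given two morphisms of schemes $s,t:S\to U$ and a ring $\Lambda$, a {\it path}
over $\Lambda$ is a finite or infinite sequence of {\it edges}
$e_0,e_1,\dots\in S(\Lambda)$ with $t(e_n)=s(e_{n+1})$. The points
$s(e_n),t(e_n)$ are its {\it vertices}. The paths with $n$ edges are the
points of the fiber product
$$S_n=S\times_{t,U,s}S\times_{t,U,s}\dots\times_{t,U,s}S
\qquad (n \mbox{ factors}).$$
If $s$ and $t$ are smooth, so are the two maps $S_n\to U$ giving the first and
the last vertex, being compositions of base changes of $s$ and $t$. The
following consequence of theorem \ref{hru} is of a familiar type; compare
\cite{OPS}.

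\begin{coro}\label{cycle} Let $U$ and $S$ be non-empty smooth affine schemes
over $\F_p$, and let $s,t:S\to U$ be smooth morphisms with $s(S)$ dense in
$U$. Then there is a periodic infinite path over a finite extension of $\F_p$.
\end{coro}

{\it Proof:} We work over $\bar\F_p$. If $S_n$ is non-empty, the last vertices
of its points form a non-empty open subset of $U$. This subset meets $s(S)$,
so $S_{n+1}$ is non-empty. Thus there are arbitrarily long paths, and hence
there is one, with $n\geq 1$ edges, which begins and ends on the same
irreducible component $Y$ of $U$. Let $C$ be the component of $S_n$ containing
it. The components of $U$ and of $S_n$ are open and disjoint. So the first and
last vertex define smooth, hence dominant, morphisms $c_1,c_2:C\to Y$. Take $Q$
and $w$ as in theorem \ref{hru}. Since $s$ and $t$ commute with $\Fr_Q$, the
paths $w,\Fr_Q(w),\Fr_Q^2(w),\dots$ can be put end to end. The resulting path
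is periodic because $w$ is defined over a finite field.

\medskip

Let now $K$ be a field of characteristic zero with an automorphism $\sigma$.
We show that all the relations between the transforms of finitely many
elements follow from a single smooth correspondence. The linear disjointness
on which this rests is a form of a classical finiteness property of difference
fields; see \cite{Co}.

\begin{prop}\label{paths} Let $A_0\subset K$ be a finitely generated subring.
There are finitely generated subrings $A_0\subset A\subset B\subset K$ with
$\sigma(A)\subset B$ and with the following properties. Put $U=\Spec A$,
$S=\Spec B$, and let $s,t:S\to U$ be induced by the inclusion and by $\sigma$.

(1) $U$ is smooth over $\Z$, of some relative dimension $d$, and $s$, $t$ are
smooth of the same relative dimension $\delta$.

(2) For every $n\geq 1$, writing $S_n=\Spec B_n$, the homomorphism
$$\mu_n:B_n\to K,\qquad b_0\otimes\dots\otimes b_{n-1}\mapsto
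b_0\,\sigma(b_1)\cdots\sigma^{n-1}(b_{n-1})$$
is injective.
\end{prop}

{\it Proof:} Let $a$ be a finite tuple generating $A_0$. Put
$a_i=\sigma^i(a)$ for $i\in \Z$, and let $L$ be the field generated by the
$a_i$ with $i\leq 0$. The ideal of polynomial relations of $a_1$ over $L$ is
finitely generated. So, for some $k\geq 0$, it is generated by polynomials
with coefficients in $F=\Q(a_{-k},\dots,a_0)$. This means that
$L\otimes_F F[a_1]\to K$ is injective; in other words, $L$ and $F'=F(a_1)$ are
linearly disjoint over $F$. Note that $F'$ is the compositum of $F$ and
$\sigma(F)$.

We use generic smoothness twice. Let $A$ be obtained from
$\Z[a_{-k},\dots,a_0]$ by inverting a non-zero element so that it becomes
smooth over $\Z$. Let $B$ be obtained from the ring generated by $A$ and
$\sigma(A)$ by inverting a non-zero element so that both $s$ and $t$ become
smooth. The fraction fields of $A$ and $B$ are $F$ and $F'$, and both relative
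dimensions are equal to the difference of their transcendence degrees. This
gives (1).

We prove (2) by induction, the case $n=1$ being clear. Since
$B\subset\sigma(L)$ and $L\subset\sigma(L)$, the map $\sigma^{-n}\mu_n$ embeds
$B_n$ in $L$. It is a map of $A$-algebras, if $A$ acts on $B_n$ through the
last vertex. As $B$ is flat over its subring $A$, we get injections
$$B_{n+1}=B_n\otimes_A B\ \hookrightarrow\ L\otimes_A B\ \hookrightarrow\
L\otimes_F F'\ \hookrightarrow\ K.$$
Their composition is $\sigma^{-n}\mu_{n+1}$, which is therefore injective.

\medskip

Denote by $R\subset K$ the ring generated by all the $\sigma^n(B)$,
$n\geq 0$. It is countable, and by proposition \ref{paths} it is the direct
limit of the $B_n$. Consequently the homomorphisms $\iota:R\to\Lambda$
correspond to the infinite paths $(e_n)$ over $\Lambda$, by the rule
\begin{equation}\label{rule}
\iota(\sigma^n(b))=b(e_n),\qquad b\in B,\ n\geq 0.
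\end{equation}

The set $s(S)$ is open and non-empty in the integral scheme $U$. Hence, for
all but finitely many primes $p$, the fiber of its complement over $p$ is
empty or of dimension less than $d$, whereas $U_{\F_p}$ is non-empty of pure
dimension $d$. Fix such a prime $p\geq 3$. By corollary \ref{cycle}, there is
an infinite path $(\bar e_n)$ over a finite field $\F_q$ of characteristic
$p$, periodic of some period $m$. Let $E$ be the unramified extension of
$\Q_p$ with residue field $\F_q$, and $\OO$ its ring of integers. Our aim is
to lift this path to $\OO$ in a suitable way.

If $Y$ is smooth over $\Z$ and $\bar y\in Y(\F_q)$, the completed local ring
of $Y_\OO$ at $\bar y$ is a power series ring $\OO[[z_1,\dots,z_k]]$. We call
the $z_j$ {\it coordinates at $\bar y$}. They identify the set of lifts of
$\bar y$ to $Y(\OO)$ with $(p\OO)^k$. In coordinates, a morphism is given by
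power series over $\OO$ with constant terms in $p\OO$. Fix coordinates
$z=(z_1,\dots,z_d)$ at each of the finitely many vertices of $(\bar e_n)$.

\begin{lemm}\label{coord} For $0\leq i<m$ there are coordinates of the form
$(s^*z,v)$ at $\bar e_i$, where $v$ has $\delta$ components, in which $t$ is
given by a tuple of power series $H_i(z,v)$ such that
$\frac{\partial H_i}{\partial z}(0)$ is invertible modulo $p$.
\end{lemm}

{\it Proof:} The kernels of $ds$ and $dt$ are two subspaces of dimension
$\delta$ in the tangent space of $S_{\F_q}$ at $\bar e_i$. They have a common
complement: it can be built one vector at a time, as a vector space is never
the union of two proper subspaces. So there is a linear map from the tangent
space to $\F_q^\delta$ which is bijective on both kernels. Choose $v$ in the
maximal ideal of the completed local ring, with this map as its differential
modulo $p$. Then $(s^*z,v)$ and $(t^*z,v)$ are both coordinate systems. The
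change of coordinates is $(z,v)\mapsto(H_i(z,v),v)$, and its Jacobian matrix
at the origin is invertible modulo $p$.

\medskip

Thus a lift of an edge is determined by its first vertex and by the value of
$v$, and both can be prescribed freely. The lifts of $(\bar e_n)$ to a path
over $\OO$ are therefore parametrized by the coordinates
$z^{(0)}\in(p\OO)^d$ of the initial vertex and by an arbitrary sequence
$v^{(0)},v^{(1)},\dots$ in $(p\OO)^\delta$. In the same way,
$(z^{(0)},v^{(0)},\dots,v^{(n-1)})$ is a system of coordinates on $S_n$ at
$(\bar e_0,\dots,\bar e_{n-1})$. We shall only allow the sequences
\begin{equation}\label{control}
v^{(i+mk)}=h_i(pk),\qquad 0\leq i<m,\quad k\geq 0,
\end{equation}
where $h_0,\dots,h_{m-1}\in(p\OO[[\tau]])^\delta$. The next proposition says
that this restriction creates no algebraic relations.

\begin{prop}\label{generic} One can choose $z^{(0)}$ and $h_0,\dots,h_{m-1}$
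so that the homomorphism $\iota:R\to\OO$ attached to the resulting path by
(\ref{rule}) is injective.
\end{prop}

{\it Proof:} The possible choices form the $\OO$-module
$\Pi=(p\OO)^d\times(p\OO[[\tau]])^{\delta m}$. It is a complete metric space
for the topology in which the $p^j\Pi$ are a basis of neighbourhoods of zero.
For each $n$, the map
$$\rho_n:\Pi\to(p\OO)^{d+n\delta},\qquad
(z^{(0)},h_0,\dots,h_{m-1})\mapsto(z^{(0)},v^{(0)},\dots,v^{(n-1)})$$
is $\OO$-linear and continuous. It evaluates each $h_i$ at finitely many
distinct points, so by Lagrange interpolation its image has finite index. The
same is then true of $\rho_n(p^j\Pi)=p^j\rho_n(\Pi)$, and $\rho_n$ is an open
map.

Let $b$ be a non-zero element of $R$. It lies in some $B_n$, which is a domain
by proposition \ref{paths}. The completed local ring of $(S_n)_\OO$ at
$(\bar e_0,\dots,\bar e_{n-1})$ is flat over $B_n$, so $b$ is not a zero
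divisor in it. Hence $b$ is given by a non-zero power series, and its zero set
in $(p\OO)^{d+n\delta}$ is closed with empty interior. The choices for which
$\iota(b)=0$ form the preimage of this set under $\rho_n$, which is again
closed with empty interior. As $R$ is countable, we conclude by Baire's
theorem.

\medskip

From now on we fix such a choice, with its path $(e_n)$ and its embedding
$\iota$. Write $\OO\langle T_1,\dots,T_k\rangle$ for the ring of power series
whose coefficients tend to zero. We need the interpolation theorem of
\cite{B} and \cite{BGT}, in the version due to Poonen; recall that $p\geq 3$.

\begin{theo}\label{poonen} (\cite{P}, Theorem 1) Let $y=(y_1,\dots,y_k)$ and
let $G\in\OO\langle y\rangle^k$ satisfy $G(y)\equiv y\pmod p$. Then there is
$g\in\OO\langle y,T\rangle^k$ such that $g(y,n)=G^n(y)$ for all $n\in\N$.
\end{theo}

Call a $k$-tuple $\Psi$ of power series in $k$ variables over $\OO$
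{\it admissible} if $\Psi(0)\equiv 0\pmod p$ and if its Jacobian matrix at the
origin is invertible modulo $p$. Admissible tuples map $(p\OO)^k$ to itself
and are stable under composition. As in \cite{BGT} and \cite{A}, a rescaling
brings them within the scope of theorem \ref{poonen}.

\begin{lemm}\label{iterate} Let $l$ be the order of the affine group of
$\F_q^k$. If $\Psi$ is admissible and $\xi\in(p\OO)^k$, there is
$g\in(p\OO\langle T\rangle)^k$ with $g(n)=\Psi^{ln}(\xi)$ for all $n\in\N$.
\end{lemm}

{\it Proof:} The series $\Psi'(y)=p^{-1}\Psi(py)$ have integral constant
terms, and their coefficients of degree $j\geq 1$ are divisible by $p^{j-1}$.
So $\Psi'\in\OO\langle y\rangle^k$, and its reduction modulo $p$ is an
invertible affine map. Apply theorem \ref{poonen} to $G=(\Psi')^l$, substitute
$y=\xi/p$, and multiply by $p$.

\medskip

An {\it arc} in a scheme $Y$ is a morphism
$\gamma:\Spec\OO\langle T\rangle\to Y$; it has a value $\gamma(k)\in Y(\OO)$
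at each $k\in\N$. A sequence $y_n\in Y(\OO)$ is {\it piecewise analytic from
$n_0$ on} if there is $N\geq 1$ such that, for each $r$ with
$n_0\leq r<n_0+N$, some arc $\gamma_r$ satisfies $\gamma_r(k)=y_{r+Nk}$ for
all $k\in\N$.

Suppose we are given a smooth $U$-scheme $\X$ of finite type, a section
$x_0:U\to\X$, and an \'etale $S$-morphism
$$\Phi:S\times_{s,U}\X\longrightarrow S\times_{t,U}\X.$$
The homomorphisms $\sigma^n:B\to R$ are the edges $\epsilon_n$ of a path over
$R$, and $\iota(\epsilon_n)=e_n$. We carry $x_0$ along this path: define
$x_n\in\X(R)$, lying over $s(\epsilon_n)$, by
$\Phi(\epsilon_n,x_n)=(\epsilon_n,x_{n+1})$.

\begin{theo}\label{interp} The sequence $y_n=\iota(x_n)\in\X(\OO)$ is
piecewise analytic from some $n_0$ on. If $\X=U$, one can take $n_0=0$.
\end{theo}

{\it Proof:} The reductions $\bar y_n$ lie in the finite set $\X(\F_q)$, and
$\bar y_{n+1}$ is determined by $\bar y_n$ and by $n$ modulo $m$. So there are
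$n_0$ and a positive multiple $M$ of $m$ such that $\bar y_{n+M}=\bar y_n$ for
$n\geq n_0$. If $\X=U$, then $\bar y_n=s(\bar e_n)$ and $n_0=0$ will do.

At each of the points $\bar y_n$, complete the coordinates $z$ coming from $U$
to a coordinate system $(z,w)$ on $\X$. At $(\bar e_n,\bar y_n)$, the morphism
$\Phi$ then has the form
$$(z,v,w)\mapsto(z,v,G_n(z,v,w)).$$
Since $\Phi$ is \'etale, $\frac{\partial G_n}{\partial w}(0)$ is a square
matrix, invertible modulo $p$. For $n\geq n_0$ we have $G_{n+M}=G_n$.

Let $(z^{(n)},w^{(n)})$ be the coordinates of $y_n$, and put
$$\xi_n=\big(\,p\lfloor n/m\rfloor,\ z^{(n)},\ w^{(n)}\big).$$
Let $i$ be the remainder of $n$ modulo $m$, and let $\kappa_i$ be $1$ if
$i=m-1$ and $0$ otherwise. By lemma \ref{coord} and (\ref{control}), we have
$\xi_{n+1}=\Psi_n(\xi_n)$, where
$$\Psi_n(\tau,z,w)=\big(\tau+p\kappa_i,\ H_i(z,h_i(\tau)),\
G_n(z,h_i(\tau),w)\big).$$
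The constant terms of $\Psi_n$ are divisible by $p$. Its Jacobian matrix at
the origin is block triangular, with diagonal blocks congruent modulo $p$ to
$1$, $\frac{\partial H_i}{\partial z}(0)$ and
$\frac{\partial G_n}{\partial w}(0)$. So $\Psi_n$ is admissible. Moreover
$\Psi_{n+M}=\Psi_n$ for $n\geq n_0$.

It follows that for $r\geq n_0$ the composition
$\Theta_r=\Psi_{r+M-1}\circ\dots\circ\Psi_r$ is admissible and satisfies
$\xi_{r+Mk}=\Theta_r^k(\xi_r)$ for all $k$. Put $N=Ml$, with $l$ as in lemma
\ref{iterate}. By that lemma, the coordinates of $y_{r+Nk}$ are the values at
$k$ of elements of $p\OO\langle T\rangle$. Substituting these elements for
$(z,w)$ defines a homomorphism $\OO[[z,w]]\to\OO\langle T\rangle$, and hence
the required arc $\gamma_r$ in $\X$.

\medskip

In the applications, $\sigma$ may be any endomorphism of $K$, and $K$ may be
enlarged at will. Indeed, let $L$ be an extension of $K$. Then $\sigma$
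extends to an endomorphism of the algebraic closure $\bar L$ fixing a
transcendence basis of $L$ over $K$, and further to an automorphism of the
direct limit of $\bar L\stackrel{\sigma}{\to}\bar L\stackrel{\sigma}{\to}
\cdots$. The case $\X=U$ of theorem \ref{interp} now gives the embedding
theorem.

\begin{coro}\label{embed} Let $\sigma$ be an endomorphism of a field $K$ of
characteristic zero, let $\Sigma\subset K^*$ be finite, and let $K_\Sigma$ be
the field generated by the $\sigma^n(c)$ for $c\in\Sigma$, $n\geq 0$. For all
but finitely many primes $p$, there are an embedding $\iota$ of $K_\Sigma$ in
a finite unramified extension of $\Q_p$, with ring of integers $\OO$, and an
integer $N\geq 1$ with the following property. For $c\in\Sigma$, all the
$\iota(\sigma^n(c))$ are units of $\OO$, and for $0\leq r<N$ the function
$k\mapsto\iota(\sigma^{r+Nk}(c))$ is given by an element of
$\OO\langle T\rangle$.
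\end{coro}

{\it Proof:} We may assume that $\sigma$ is an automorphism. Take for $A_0$
the ring generated by the elements of $\Sigma$ and their inverses. The
embedding $\iota$ of proposition \ref{generic} extends to the fraction field
of $R$, which contains $K_\Sigma$, and the $\sigma^n(c)$ are units of $R$.
Finally, $\iota(\sigma^n(c))$ is the value of the function $c$ on $U$ at
$s(e_n)$, and this sequence of points is piecewise analytic from $0$ on.

\medskip

Unlike in the theorem of Lech and Cassels, an extension of $\Q_p$ is really
needed here: if $\sigma(c)=c+1$, the elements $c,c+1,\dots,c+p-1$ cannot all
be units of $\Z_p$.

For a scheme or a morphism over $K$, a superscript $\sigma$ will denote the
base change by $\sigma:K\to K$; concretely, one applies $\sigma$ to the
coefficients of the equations.

\begin{coro}\label{sequence} Let $\sigma$ be an endomorphism of a field $K$ of
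characteristic zero, $X$ a scheme of finite type over $K$, and
$\varphi:X\to X^\sigma$ an \'etale $K$-morphism. Let $L$ be an extension of
$K$, let $x_0\in X(L)$, and define $x_n\in X^{\sigma^n}(L)$ by
$x_{n+1}=\varphi^{\sigma^n}(x_n)$.

(1) For every closed $V\subset X$, the set $\{n : x_n\in V^{\sigma^n}\}$ is
eventually periodic.

(2) Suppose that $X$ is a subscheme of an affine space. Then there are an
integer $N\geq 1$ and constants $C(D)$ such that, for every polynomial $P$ of
degree at most $D$ over any extension of $L$, the set $\{n : P(x_n)=0\}$
consists of infinite arithmetic progressions of difference $N$ and of at most
$C(D)$ other integers.
\end{coro}

{\it Proof:} Enlarging $K$, we may assume that $\sigma$ is an automorphism and
that $x_0\in X(K)$.

We next reduce to the case of a smooth $X$. In characteristic zero, the
formation of the reduced subscheme and of the smooth locus commutes with
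extension of the base field, and also with \'etale pullback. So we may assume
that $X$ is reduced, and then $\varphi$ induces \'etale morphisms between the
smooth loci of $X$ and $X^\sigma$ and between their reduced singular loci.
Replace $X$ by whichever of its two loci contains $x_0$, and $V$ by its trace.
After finitely many such steps $X$ is smooth.

Choose a finitely generated ring $A'\subset K$ over which $X$ has a smooth
model $\X'$, such that $x_0$ extends to a section and $V$, with its reduced
structure, to a closed subscheme. In case (2) we also ask that the coordinate
functions extend to $\X'$. Choose a finitely generated ring $A_0$ containing
$A'$ and $\sigma(A')$, over which $\varphi$ extends to an \'etale morphism
$\X'\otimes_{A'}A_0\to\X'\otimes_{A',\sigma}A_0$. Apply proposition
\ref{paths} to $A_0$. By base change we obtain $\X$, $x_0$ and $\Phi$ as in
theorem \ref{interp}, together with a closed subscheme $\V\subset\X$. Since
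$X^{\sigma^n}=\X\otimes_{A,\sigma^n}K$ and $\varphi^{\sigma^n}$ is the fiber
of $\Phi$ at $\epsilon_n$, the points $x_n\in\X(R)$ of that theorem are the
points $x_n$ of the statement. Let $n_0$, $N$ and $\gamma_r$ be given by the
theorem.

The ideal of $\V$ pulls back by $x_n$ to an ideal of $R$, which is zero
exactly when $x_n\in V^{\sigma^n}$. As $\iota$ is injective, this happens
exactly when $y_n\in\V(\OO)$. For $n=r+Nk$, the last condition says that $k$
is a common zero of the ideal of $\gamma_r^{-1}(\V)$ in
$\OO\langle T\rangle$. By Strassman's theorem, an element of
$\OO\langle T\rangle$ with non-zero reduction $\bar g\in\F_q[T]$ has at most
$\deg\bar g$ zeros in $\OO$. In particular every non-zero element has finitely
many zeros. So the condition holds either for all $k$ or for finitely many,
which proves (1).

For (2), let $K_1$ be the field generated by the coordinates of all the
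$x_n$; it lies in $L$ and in the fraction field of $R$. Write
$P=\sum\lambda_jP_j$, where the $\lambda_j$ are linearly independent over
$K_1$ and the $P_j$ have degree at most $D$ and coefficients in $K_1$. Then
$P(x_n)=0$ if and only if all the $P_j(x_n)$ vanish. Fix $r$, and let
$W\subset\OO\langle T\rangle[1/p]$ be the $E$-span of the pullbacks by
$\gamma_r$ of the monomials of degree at most $D$. We have
$\iota(P_j(x_{r+Nk}))=g_j(k)$ with $g_j\in W$. As $W$ is finite-dimensional,
$W\cap\OO\langle T\rangle$ is a finitely generated $\OO$-module, and the
reductions of its elements have degree bounded by some $C_r(D)$. Any non-zero
element of $W$ can be scaled into this module with non-zero reduction, so it
has at most $C_r(D)$ zeros in $\OO$. Thus $P(x_{r+Nk})$ vanishes either for
all $k$ or for at most $C_r(D)$ values of $k$, and we take
$C(D)=n_0+\sum_rC_r(D)$.

\medskip

We can now answer the question raised at the outset. Following \cite{AX}, we
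allow $\sigma$ to be any endomorphism such that $K$ is finite over
$\sigma(K)$.

\begin{coro}\label{main} Let $K$ be a field of characteristic zero and let
$\sigma$ be an automorphism of $K$, or more generally a finite endomorphism.
Let $\pi:X\to\Spec K$ be of finite type and let $f:X\to X$ be an \'etale
morphism of schemes with $\pi\circ f=\Spec(\sigma)\circ\pi$. Then for every
point $x\in X$, closed or not, and every closed $V\subset X$, the set
$\{n\in\N : f^n(x)\in V\}$ is the union of a finite set and of finitely many
arithmetic progressions.
\end{coro}

{\it Proof:} The pair $(f,\pi)$ defines a $K$-morphism
$\varphi:X\to X^\sigma$, whose composition with the projection
$X^\sigma\to X$ is $f$. This projection is \'etale, hence so is $\varphi$. Let
$L$ be the residue field of $x$ and $x_0\in X(L)$ the corresponding point.
Since $f^n$ is the composition of
$\varphi^{\sigma^{n-1}}\circ\dots\circ\varphi$ with the projection
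$X^{\sigma^n}\to X$, we have $f^n(x)\in V$ if and only if
$x_n\in V^{\sigma^n}$. It remains to apply corollary \ref{sequence} (1).

\medskip

The two special cases mentioned in the beginning read as follows.

\begin{coro}\label{lech} Let $\sigma$ be any endomorphism of a field $K$ of
characteristic zero.

(1) The set of zeros of a sequence $u_n\in K$ satisfying (\ref{rec}) is
eventually periodic.

(2) For a tuple $a$ of elements of $K$ and a polynomial $P$ over $K$, the set
$\{n : P(\sigma^n(a))=0\}$ is eventually periodic. The period can be chosen
independently of $P$, and the number of elements outside the progressions is
bounded in terms of $\sigma$, $a$ and $\deg P$.
\end{coro}

{\it Proof:} For (1), discarding some initial terms and lowering $d$, we may
assume that $c_0\neq 0$, unless the sequence is eventually zero. The companion
matrix of $c_0,\dots,c_{d-1}$ then defines an isomorphism
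$\varphi:\A^d\to\A^d=(\A^d)^\sigma$, for which
$x_n=(u_n,\dots,u_{n+d-1})$. For (2), take for $X$ the point $a$ of affine
space and for $\varphi$ the unique $K$-morphism to the point $\sigma(a)$; then
$x_n=\sigma^n(a)$. In both cases corollary \ref{sequence} (2) applies.

\medskip

For example, let $K$ be the field of meromorphic functions on $\C$, with the
shift $z\mapsto z+1$. We obtain that for arbitrary meromorphic functions
$g_i,h_i$, the set of $n\in\N$ for which a given finite sum
$\sum_i g_i(z)h_i(z+n)$ vanishes identically is eventually periodic. The $h_i$
need not satisfy any difference equation. It is essential that the vanishing
takes place in $K$: we do not control the zeros of a solution of (\ref{rec})
after specialization, which is the subject of \cite{W} and \cite{GX}.

Our last statement concerns ideals which need not be radical. For $K$-linear
automorphisms it is due to Bell and Lagarias \cite{BL}; see also \cite{LL}.

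\begin{coro}\label{ideals} Let $\Gamma$ be a finitely generated commutative
algebra over a field $K$ of characteristic zero, and let $\alpha$ be a ring
automorphism of $\Gamma$ with $\alpha(K)=K$. For any ideals
$I,J\subset\Gamma$, the set $\{n\in\N : \alpha^n(J)\subset I\}$ is eventually
periodic.
\end{coro}

{\it Proof:} A finite intersection of eventually periodic sets is eventually
periodic, so we may assume that $I$ is primary. Then $I$ is the kernel of the
map $h$ from $\Gamma$ to the localization $\Lambda$ of $\Gamma/I$ at its
minimal prime. In characteristic zero, the Artinian local ring $\Lambda$ has a
coefficient field $L$ containing $K$. Put $k=\dim_L\Lambda$.

Let $X$ be the $K$-scheme whose points with values in a $K$-algebra $\Omega$
are the pairs formed by a structure of commutative unital $\Omega$-algebra on
$\Omega^k$ and a $K$-algebra homomorphism from $\Gamma$ to this algebra. It is
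affine of finite type: its coordinates are the structure constants, the unit
and the images of generators of $\Gamma$. The pairs whose homomorphism kills
$J$ form a closed subscheme $V$, and $(\Lambda,h)$, with a basis of $\Lambda$,
gives a point $x_0\in X(L)$.

Let $\sigma=\alpha|_K$. The scheme $X^{\sigma^n}$ is obtained by the same
construction from $\Gamma\otimes_{K,\sigma^n}K$. Composition with the
$K$-algebra isomorphism $\Gamma\otimes_{K,\sigma}K\to\Gamma$,
$g\otimes c\mapsto c\,\alpha(g)$, defines an isomorphism
$\varphi:X\to X^\sigma$. The point $x_n$ of corollary \ref{sequence} is then
given by $\Lambda$ and the homomorphism $g\otimes 1\mapsto h(\alpha^n(g))$. So
$x_n\in V^{\sigma^n}$ if and only if $\alpha^n(J)\subset I$, and the result
follows from part (1) of that corollary.

\end{document}
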